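# Optimal Quantum Metrology under Unknown Fluctuating Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noise that changes unpredictably between experimental runs biases a quantum sensor. Virtual purification suppresses part of this bias at the price of extra copies and a larger variance. We determine the best asymptotic precision that any method can reach in this situation, and we give a protocol that reaches it. The result holds for every finite-dimensional signal Hamiltonian and every compact set of noise channels that leaves the signal identifiable. The noise may differ arbitrarily from probe to probe and from run to run. The optimal coefficient is given by a semidefinite program. It is attained by coupling the probes to one pointer before and after sensing, without identical copies, error correction, or a residual error floor. For Markovian amplitude damping, the protocol matches the limit for an experimenter who is told every coherence time in advance, and its squared error is about 80 times smaller than that of virtual purification on GHZ states. For time-inhomogeneous damping, a single-copy protocol reaches the superclassical limit within a factor of 1.34.

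*Introduction.—* Entangled probes can estimate a frequency or a field more precisely than independent ones, which is of interest for clocks, magnetometers, and other sensors [1].

Decoherence limits this gain. With $L$ qubits, the squared error typically falls as $L^{-1}$ under Markovian noise [2] and as $L^{-3/2}$ under time-inhomogeneous noise [3,4]. For a known, fixed noise channel, the asymptotic limit is understood. Channel-extension methods bound its coefficient [5,6], and Zhou and Jiang attained the bound with approximate error correction and spin squeezing [7]. Their code and estimator are built from the noise channel.

Real coherence times fluctuate [8], so an estimator built from an assumed channel is biased. Yamamoto *et al.* showed that virtual purification of $2n$ identical noisy copies suppresses this bias and restores both scalings in several noise models [9]. Later work analyzed the remaining bias [10] and reduced it with a swap test [11]. For unknown but constant noise, Kwon *et al.* characterized when a locally unbiased estimator exists [12]. Also for constant noise, Luo, Wang, and Chen determined when Heisenberg scaling survives, and bounded the precision when it does not [13]. To our knowledge, the optimal precision under noise that is both unknown and changing has not been determined. The difficulty is that each use of a probe brings new unknown parameters, about which earlier calibration says nothing.

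In this Letter, we determine that precision. Our lower bound combines channel extension with the least favorable direction familiar from nuisance-parameter theory [13,14]. The main new step is a protocol that attains the bound for every noise sequence. Its mean signal is exactly additive over the individual noise channels, and so is its variance bound, so fluctuations enter only through the average channel. We then obtain explicit constants for the two models of Ref. [9]. All proofs are in the Supplementary Materials (SM).

*Quantum metrology with fluctuating noise.—* A finite-dimensional probe is exposed for a time $t$ to the signal $\mathcal U_\omega(\rho)=e^{-i\omega tH}\rho\, e^{i\omega tH}$, where $\omega$ lies in a compact interval $\Omega$. We perform $N$ runs with $L$ probes each. Probe $j$ in run $i$ undergoes $\mathcal E_{ij}\circ\mathcal U_\omega$. We know only that each $\mathcal E_{ij}$ belongs to a compact set $\mathcal S$ of channels.

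The sequence $\{\mathcal E_{ij}\}$ is arbitrary but does not react to the experimenter's data. By conditioning, this includes random drifts with any correlations. We write $\bar{\mathcal E}$ for the average of the sequence, and $\delta^2\omega=\mathbb E(\omega_{\rm e}-\omega)^2$ for the total error of an estimator $\omega_{\rm e}$, bias included. Gates are ideal and instantaneous, and ancillas are noiseless.

Let $\mathcal N$ be the convex hull of $\mathcal S$. We assume *identifiability*: the sets $\mathcal N\circ\mathcal U_\omega$ are disjoint for different $\omega\in\Omega$. No consistent estimator exists otherwise, because independent draws from $\mathcal S$ reproduce any channel in $\mathcal N$.

For $\mathcal E\in\mathcal N$, choose a minimal dilation $\mathcal E(\rho)={\rm Tr}_E[V\rho V^\dagger]$. For an operator $D$ between the same spaces as $V$, define

$$\Phi_D(\rho)={\rm Tr}_E[D\rho V^\dagger+V\rho D^\dagger].$$

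Let $\dot{\mathcal E}(\rho)=\mathcal E(-it[H,\rho])$, and let $\mathcal T$ be the real span of differences of channels in $\mathcal S$. The relevant information per probe is

$$F(\mathcal E)=4\min\left\{\|D\|^2:\ V^\dagger D=0,\ \ \Phi_D-\dot{\mathcal E}\in\mathcal T\right\},\tag{1}$$

with $F=\infty$ if no $D$ is feasible. This minimizes an operator norm over an affine space, so it is a semidefinite program. For known noise, $\mathcal T=\{0\}$ and $F$ is the coefficient of Ref. [7].

**Theorem.**

(a) *Let $F_0$ be any continuous function on $\mathcal N$ with $0<F_0<F$. There are $L_0$, $N_0$, and a protocol such that*

$$\delta^2\omega\le\frac{1}{LN\,F_0(\bar{\mathcal E})}\tag{2}$$

*for all $L\ge L_0$, all $N\ge N_0$, all $\omega\in\Omega$, and every noise sequence.*

(b) *Let $\mathcal E$ lie in the relative interior of $\mathcal N$, with $F(\mathcal E)<\infty$, and let $\eta>0$. There is a constant $c$ such that every protocol with $M$ probe uses has*

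$$\delta^2\omega\ge\frac1{M[F(\mathcal E)+\eta]+c}$$

*for some $\omega$ and some independent, identically distributed noise whose mean is within $\eta$ of $\mathcal E$. Arbitrary entanglement, feedback, and error correction are allowed.*

(c) *The smallest worst-case error $\mathcal R_M$ achievable with $M$ uses satisfies $M\mathcal R_M\to1/\min_{\mathcal N}F$.*

(d) *For protocols that keep only classical information between uses, (a)–(c) hold with the constraint $V^\dagger D=0$ removed from Eq. (1).*

Equation (2) tends to zero as $N\to\infty$ at fixed $L$, so no systematic error remains. If $\mathcal S$ is convex, the noise in (b) can be constant in time. Arbitrary fluctuations then cost nothing beyond ignorance of a constant channel.

In (d), a whole register can be treated as one probe. This gives the exact optimum at each register size when all qubits in a run share the same noise, as in Ref. [9], or suffer correlated noise. Virtual purification is one of the competing protocols in that class.

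*Pointer protocol.—* We pair each probe with an ancilla of equal dimension. A *test* consists of a state $\psi$ of the pair with full Schmidt rank, an observable $A$, and a vector $\chi\perp\psi$. For a channel $\Lambda$ on the probe, put

$$\ell(\Lambda)=\langle\psi|\Lambda^\dagger(A)|\psi\rangle,\qquad q(\Lambda)=\langle\psi|\Lambda^\dagger(A^2)|\psi\rangle-2\,{\rm Re}\langle\chi|\Lambda^\dagger(A)|\psi\rangle+\|\chi\|^2.\tag{3}$$

We require $\ell=0$ on $\mathcal N$, so that noise alone produces no signal. The gain of the test is $g(\mathcal E)=\ell(\dot{\mathcal E})$, and its score is $J=2g-q$. The score is affine in the channel, and we prove that

$$F(\mathcal E)=\sup_{\rm tests}J(\mathcal E).\tag{4}$$

Every test extends to a smooth family $(\psi_p,A_p)$ that has the same functional $\ell$ for all small $p$, with $\psi_0=\psi$, $A_0=A$, and $\psi_0'=i\chi$. Let the unitary $W_p$ solve $iW_p'=W_pA_p$.

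One run proceeds as follows: (1) prepare a continuous pointer with a real wave function $\varphi(p)$; (2) conditioned on $p$, prepare every pair in $\psi_p$; (3) expose the probes; (4) conditioned on $p$, apply $W_p$ to every pair; (5) measure $X=i\,d/dp$ on the pointer. A similar double coupling is used to measure quantum work [15].

If the probes undergo $\Lambda_1,\dots,\Lambda_L$, a pointer of width $L^{-1/4}$ gives

$$\mathbb EX=\sum_j\ell(\Lambda_j),\qquad {\rm Var}\,X\le\sum_jq(\Lambda_j)+O(\sqrt L).\tag{5}$$

The first relation is exact, however different the channels are.

The gain and the best test both depend on the unknown noise. To handle this, we spend the first $\lceil N^{2/3}\rceil$ runs on a rough estimate $\omega_0$, and afterwards apply $\mathcal U_{-\omega_0}$ before each exposure. In each later run, one randomly chosen probe is used for single-shot tomography. These data select the next test by exponential weighting [16], a rule that needs no statistical model of the drift. They also give an estimate $G_+$ of the average gain. The final estimator is

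$$\omega_{\rm e}=\omega_0+\frac{\text{mean pointer reading}}{(L-1)\,G_+},\tag{6}$$

and it satisfies Eq. (2).

*Application to amplitude damping.—* We now take the models of Ref. [9], with $H=\sigma_z/2$ and total time $T=Nt$. The decay probability in run $i$ is $\epsilon_i=1-e^{-t/T_{1,i}}$ for Markovian noise and $\epsilon_i=1-e^{-(t/T_{1,i})^2}$ for time-inhomogeneous noise. The times $T_{1,i}\in[T_{\min},T_{\max}]$ are arbitrary. These channels multiply the coherence by a positive number, so identifiability holds for $t|\Omega|<2\pi$. As in Ref. [9], we fix $T$, let $L\to\infty$, and let $t$ depend on $L$. The SM analyzes this limit directly.

For Markovian noise, the pointer with frequency feedback gives

$$\delta^2\omega\le\frac{1+o(1)}{4\,L\,T\,\overline{T_1}},\tag{7}$$

where $\overline{T_1}$ is the time-averaged coherence time. This holds on any fixed interval $\Omega$, with no small-signal assumption. No protocol has a smaller worst-case coefficient on $\Omega$, even if it is given all the $T_{1,i}$ beforehand.

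For time-inhomogeneous noise, we use one weighted Greenberger–Horne–Zeilinger (GHZ) state per run and no ancillas. The state and readout follow the known-rate scheme of Ref. [17], to which we add a feedback rule that tolerates arbitrary fluctuations. Under the small-signal condition $Lt|\Omega|\to0$, also assumed in Ref. [9],

$$\delta^2\omega\le\frac{1.735+o(1)}{L^{3/2}\,T\,T_{\min}}.\tag{8}$$

For $|\Omega|\gg L^{-3/4}$, no protocol that measures after each run can lower this constant below $3\sqrt3/4\approx1.299$, even when $T_1=T_{\min}$ is known.

The table compares the coefficients at constant $T_1=T_{\min}$. The first row follows from the formulas of Ref. [9], optimized over $t$ and $n\ge2$, with all bias ignored.

| Protocol | Markovian: $LTT_1\,\delta^2\omega$ | Time-inhomogeneous: $L^{3/2}TT_1\,\delta^2\omega$ |
|---|---|---|
| Virtual purification [9] | 20.2 | 13.0 |
| Weighted GHZ state, no ancillas | 1.62 | 1.735 |
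| Pointer | 1/4 | – |
| Lower bound | 1/4 | 1.299 |

Ignorance of the noise is not always free. Suppose that a known phase kick $\alpha$ occurs with an unknown probability $r<1/2$. Purifying a GHZ state leaves the resulting frequency shift unchanged for every $n$. Our protocol removes it, with the optimal coefficient

$$F=\frac{t^2(1-2r)^2}{4r(1-r)}.\tag{9}$$

This value is independent of $\alpha$, whereas the known-noise value diverges as $\alpha\to0$.

*Conclusion and outlook.—* Equation (1) gives the asymptotic precision under unknown, arbitrarily fluctuating noise, and one pointer suffices to attain it. The optimal protocol needs noiseless ancillas and a noiseless pointer during sensing, which Ref. [9] does not need. The GHZ protocol needs neither, and it still reduces the squared error by factors of about 12 and 7. We have bracketed the optimal time-inhomogeneous constant but have not evaluated it exactly. Noisy gates and environments that keep quantum memory between runs also remain to be treated.

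## References

[1] C. L. Degen, F. Reinhard, and P. Cappellaro, Rev. Mod. Phys. **89**, 035002 (2017).

[2] S. F. Huelga *et al.*, Phys. Rev. Lett. **79**, 3865 (1997).

[3] Y. Matsuzaki, S. C. Benjamin, and J. Fitzsimons, Phys. Rev. A **84**, 012103 (2011); A. W. Chin, S. F. Huelga, and M. B. Plenio, Phys. Rev. Lett. **109**, 233601 (2012).

[4] A. Smirne, J. Kołodyński, S. F. Huelga, and R. Demkowicz-Dobrzański, Phys. Rev. Lett. **116**, 120801 (2016).

[5] A. Fujiwara and H. Imai, J. Phys. A **41**, 255304 (2008); R. Demkowicz-Dobrzański, J. Kołodyński, and M. Guţă, Nat. Commun. **3**, 1063 (2012); J. Kołodyński and R. Demkowicz-Dobrzański, New J. Phys. **15**, 073043 (2013).

[6] R. Demkowicz-Dobrzański and L. Maccone, Phys. Rev. Lett. **113**, 250801 (2014).

[7] S. Zhou and L. Jiang, PRX Quantum **2**, 010343 (2021).

[8] P. V. Klimov *et al.*, Phys. Rev. Lett. **121**, 090502 (2018).

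[9] K. Yamamoto, S. Endo, H. Hakoshima, Y. Matsuzaki, and Y. Tokunaga, Phys. Rev. Lett. **129**, 250503 (2022), arXiv:2112.01850.

[10] H. Kwon *et al.*, Phys. Rev. A **109**, 022410 (2024); H. Kwon *et al.*, arXiv:2503.12614.

[11] X. Lin, L. Li, and H. Yuan, arXiv:2605.23792.

[12] H. Kwon, K. Tsubouchi, C.-T. Chu, and L. Jiang, arXiv:2503.17362.

[13] Y. Luo, L. Wang, and H. Chen, arXiv:2611.15487.

[14] J. Suzuki, Y. Yang, and M. Hayashi, J. Phys. A **53**, 453001 (2020); M. Tsang, F. Albarelli, and A. Datta, Phys. Rev. X **10**, 031023 (2020); J. A. Gross and C. M. Caves, J. Phys. A **54**, 014001 (2021).

[15] A. J. Roncaglia, F. Cerisola, and J. P. Paz, Phys. Rev. Lett. **113**, 250601 (2014).

[16] N. Cesa-Bianchi and G. Lugosi, *Prediction, Learning, and Games* (Cambridge University Press, 2006), Theorem 2.2.

[17] T. Kielinski, P. O. Schmidt, and K. Hammerer, arXiv:2406.11639.

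[18] S. I. Knysh, E. H. Chen, and G. A. Durkin, arXiv:1402.0495.

[19] R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).

[20] H. Robbins and S. Monro, Ann. Math. Stat. **22**, 400 (1951).

---

# Supplementary Materials

Section I derives the pointer statistics, and Sec. II proves Eq. (4). Sections III and IV prove the upper and lower bounds of the theorem. Section V treats amplitude damping, and Sec. VI treats phase kicks. Identity operators on unaffected systems are omitted.

## I. Statistics of the pointer

Let unit vectors $\psi_p$ and observables $A_p$ be smooth on a compact interval. Assume that $\langle\psi_p|\psi_p'\rangle=0$ and that $\ell(\Lambda)=\langle\psi_p|\Lambda^\dagger(A_p)|\psi_p\rangle$ does not depend on $p$. Define $q_p$ by Eq. (3) with $\chi_p=-i\psi_p'$. Let $\varphi$ be real, normalized, continuously differentiable on the interval, and zero at its ends. We claim that

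$$\mathbb EX=\sum_j\ell(\Lambda_j),\qquad {\rm Var}\,X=\int\varphi'^2dp+\sum_j\left[\int\varphi^2q_p(\Lambda_j)\,dp-\ell(\Lambda_j)^2\right].\tag{S1}$$

A variance of this kinetic-plus-potential form appears in the asymptotic analysis of known qubit noise in Ref. [18].

Let $V_j$ dilate $\Lambda_j$. The purified final state is $\varphi(p)\bigotimes_j\xi_j(p)$, where $\xi_j=W_pV_j\psi_p$. Differentiation gives

$$i\xi_j'=W_p\,(A_pV_j\psi_p-V_j\chi_p).$$

Hence $\langle\xi_j|i\xi_j'\rangle=\ell(\Lambda_j)$ and $\|\xi_j'\|^2=q_p(\Lambda_j)$. We can therefore write $i\xi_j'=\ell(\Lambda_j)\xi_j+\zeta_j$, with $\zeta_j\perp\xi_j$ and $\|\zeta_j\|^2=q_p(\Lambda_j)-\ell(\Lambda_j)^2$. Applying $X-\sum_j\ell(\Lambda_j)$ to the final state gives

$$i\varphi'\bigotimes_j\xi_j+\varphi\sum_j\xi_1\otimes\cdots\otimes\zeta_j\otimes\cdots\otimes\xi_L .$$

The overlap of this vector with the final state is $i\int\varphi\varphi'dp=0$. Its $L+1$ terms are mutually orthogonal at each $p$. These two facts prove Eq. (S1).

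Given a test $(\psi,A,\chi)$, set $B=|\chi\rangle\langle\psi|+|\psi\rangle\langle\chi|$ and $\psi_p=e^{ipB}\psi$. Then $\chi_0=\chi$ and $\langle\psi_p|\psi_p'\rangle=i\langle\psi|B|\psi\rangle=0$. For small $|p|$, the state $\psi_p$ has full Schmidt rank. Thus $\psi=S_p\psi_p$ for a unique ancilla operator $S_p$, which is smooth in $p$. Ancilla operators commute with the channel, so $A_p=S_p^\dagger AS_p$ gives the same $\ell$ for every such $p$.

Finally, take $\varphi=a^{-1/2}\cos(\pi p/2a)$ on $[-a,a]$. Then $\int\varphi'^2dp=\pi^2/4a^2$. Since $\varphi^2$ is even, $\int\varphi^2q_p\,dp=q+O(a^2)$, uniformly over channels. The choice $a=L^{-1/4}$ proves Eq. (5).

## II. Optimal tests

Fix $\mathcal E\in\mathcal N$, and note that $q(\mathcal E)=\|AV\psi-V\chi\|^2\ge0$. The argument below is a norm duality, related to the dual programs of Refs. [7,14].

*No score exceeds $F$.—* Let $D$ be feasible in Eq. (1). Since $\ell$ vanishes on $\mathcal T$ and $V^\dagger D=0$,

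$$g=\ell(\Phi_D)=2\,{\rm Re}\langle D\psi|AV\psi-V\chi\rangle\le2\|D\|\sqrt q .$$

Thus $J\le4\|D\|\sqrt q-q\le4\|D\|^2$.

*Scores approach $F$.—* If $F=0$, take $A=0$ and $\chi=0$. Otherwise, let $0<f<F(\mathcal E)$. In the real space of Hermiticity-preserving maps, consider

$$\{\Phi_D:\ V^\dagger D=0,\ \|D\|\le\sqrt f/2\}+\mathcal T .$$

This set is closed and convex, contains zero, and does not contain $\dot{\mathcal E}$. A real linear functional $\ell$ therefore separates it strictly from $\dot{\mathcal E}$. This functional vanishes on $\mathcal T$, and we scale it so that $\ell(\dot{\mathcal E})=f$.

On the space $V^\dagger D=0$, write $\ell(\Phi_D)=2\,{\rm Re\,Tr}[D^\dagger P]$ with $V^\dagger P=0$. By polar decomposition, the supremum of $\ell$ on the set above is $\sqrt f\,\|P\|_1$. Strict separation then gives $\|P\|_1^2<f$.

Let $\psi$ purify a full-rank state $\rho$. By the Choi isomorphism, some observable $A$ represents $\ell$ as in Eq. (3). Full Schmidt rank also lets us write

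$$(1-VV^\dagger)AV\psi=Z\psi,$$

where $Z$ does not act on the ancilla and $V^\dagger Z=0$. For $V^\dagger D=0$ we have $\ell(\Phi_D)=2\,{\rm Re\,Tr}[D^\dagger Z\rho]$. Hence $P=Z\rho$ and

$$\|Z\psi\|^2={\rm Tr}[P\rho^{-1}P^\dagger].$$

For $\rho\propto(P^\dagger P)^{1/2}+\eta I$, this tends to $\|P\|_1^2$ as $\eta\to0$. Choose $\eta$ so that it is below $f$.

The functional $\ell$ is constant on $\mathcal N$. Subtract this constant from $A$, which changes neither $Z$ nor $g$. Then $\chi=V^\dagger AV\psi$ is orthogonal to $\psi$. The resulting test has $g=f$ and $q=\|Z\psi\|^2<f$, so $J>f$. This proves Eq. (4). As a supremum of affine functions, $F$ is convex and lower semicontinuous.

For part (d), restrict to tests with $\chi=0$, and omit the constraints involving $V^\dagger$ and the projector $1-VV^\dagger$. Both directions go through, because subtracting the mean from $A$ can only reduce $q$, which is now the second moment of $A$.

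## III. Performance under arbitrary fluctuations

By Eq. (4) and compactness, there are tests $k=1,\dots,k_0$ and a number $\mu>0$ such that

$$\max_kJ_k\ge F_0+2\mu\quad\text{on }\mathcal N.\tag{S2}$$

Put $f=\min F_0>0$. All constants below are independent of $L$, $N$, $\omega$, and the noise sequence.

For single-shot tomography, we use a maximally entangled input, an informationally complete measurement, and linear inversion. This gives a bounded random map $\hat\Lambda$ whose mean is the applied channel. The affine functions $g_k$, $q_k$, and $J_k$ extend to such maps.

### A. Rough estimate

There is a constant $c$ such that

$$|\omega-\omega'|\le c\,\|\mathcal E\circ\mathcal U_\omega-\mathcal E'\circ\mathcal U_{\omega'}\|\tag{S3}$$

for all $\mathcal E,\mathcal E'\in\mathcal N$ and $\omega,\omega'\in\Omega$, in the Hilbert–Schmidt norm. Indeed, Eq. (S2) and $q_k\ge0$ give a test with $g_k(\mathcal E)\ge f/2$. For this test,

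$$\ell_k(\mathcal E\circ\mathcal U_{\omega-\omega'}-\mathcal E')=(\omega-\omega')\,g_k(\mathcal E)+O(|\omega-\omega'|^2).$$

This proves Eq. (S3) for small $|\omega-\omega'|$. Identifiability and compactness cover the remaining values.

We apply tomography to all probes in the first $\lceil N^{2/3}\rceil$ runs. Let $\omega_0\in\Omega$ minimize the distance from the sample mean to $\mathcal N\circ\mathcal U_{\omega_0}$, and put $\nu=\omega-\omega_0$. The expectation of the sample mean lies in $\mathcal N\circ\mathcal U_\omega$. By Eq. (S3), $|\nu|$ is thus at most $2c$ times the sampling error. The samples are independent and bounded, so

$$\mathbb E\nu^4=O(L^{-2}N^{-4/3}),\qquad \mathbb E\nu^2=O(L^{-1}N^{-2/3}).\tag{S4}$$

### B. Choice of tests

In each remaining run $i$, a uniformly random probe gives a tomographic outcome $\hat\Lambda_i$. Independently of this probe, we draw the test $k_i$ with probabilities

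$$w_{ik}\propto\exp\Big[N^{-1/2}\sum_{i'<i}J_k(\hat\Lambda_{i'})\Big],$$

where the sum excludes the runs of Sec. III A. The exponential-weights theorem [16] states that, for any scores bounded in absolute value by $b$,

$$\sum_{i,k}w_{ik}J_k(\hat\Lambda_i)\ge\max_k\sum_iJ_k(\hat\Lambda_i)-\sqrt N\,(\ln k_0+b^2/2).\tag{S5}$$

Let $\bar{\mathcal E}_i$ be the average noise in run $i$, and $\mathcal E_i'$ the average over the $L-1$ probes coupled to the pointer. Given the past and $k_i$, the mean of $\mathcal E_i'$ is $\bar{\mathcal E}_i$, and the mean of $\hat\Lambda_i$ is $\bar{\mathcal E}_i\circ\mathcal U_\nu=\bar{\mathcal E}_i+O(|\nu|)$. Write ${\rm av}$ for the average over the remaining runs, and define

$$G={\rm av}\,g_{k_i}(\mathcal E_i'),\quad Q={\rm av}\,q_{k_i}(\mathcal E_i'),\quad \hat G={\rm av}\,g_{k_i}(\hat\Lambda_i),\quad G_+=\max(\hat G,f/2).$$

Let $R$ stand for any random quantity with $\mathbb E[R^2|\nu]=O(N^{-2/3}+\nu^2)$. Averages of bounded martingale differences are of this type. So are terms $O(|\nu|)$, and so is ${\rm av}\,\bar{\mathcal E}_i-\bar{\mathcal E}=O(N^{-1/3})$. Therefore $\hat G=G+R$, and Eq. (S5) gives

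$$2G-Q={\rm av}\sum_kw_{ik}J_k(\hat\Lambda_i)+R\ \ge\ \max_kJ_k(\bar{\mathcal E})+R .$$

By Eq. (S2) and Chebyshev's inequality, the event $2G-Q\ge F_0(\bar{\mathcal E})+\mu$ fails with conditional probability $O(N^{-2/3}+\nu^2)$.

On this event, $G\ge f/2$ because $Q\ge0$, and hence $|G_+-G|\le|\hat G-G|$. Also $Q/G^2\le1/(2G-Q)$, because $(G-Q)^2\ge0$. Off the event, $G$, $G_+$, and $Q/G_+^2$ remain bounded. Consequently,

$$G_+=G+R,\qquad \frac Q{G_+^2}\le\frac1{F_0(\bar{\mathcal E})+\mu}+R.\tag{S6}$$

### C. Total error

Condition on all tomographic data and all random choices. None of them depends on the pointer readings. The readings are therefore conditionally independent and obey Eq. (5).

Since $\ell_k(\mathcal E\circ\mathcal U_\nu)=\nu g_k(\mathcal E)+O(\nu^2)$, the conditional bias of Eq. (6) is

$$\nu\,(G-G_+)/G_++O(\nu^2).$$

By Eqs. (S4) and (S6), its mean square is $O(L^{-1}N^{-4/3})$. The conditional variance is at most

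$$\frac{Q+O(|\nu|+L^{-1/2})}{(L-1)(N-\lceil N^{2/3}\rceil)\,G_+^2}.$$

Averaging and adding the two contributions gives

$$LN\,\delta^2\omega\le\frac1{F_0(\bar{\mathcal E})+\mu}+O(N^{-1/3}+L^{-1/2}).$$

Since $F_0$ is bounded, this proves (a).

For (d), measure $A$ on each pair separately, and let $X$ be the sum of the outcomes. Equation (5) then holds with $\chi=0$, and the proof is unchanged.

## IV. Lower bound for all protocols

### A. Fisher information

We recall the channel-extension argument [5,6]. Suppose that use $j$ has dilation $V_j$ and derivative $\Phi_{D_j}$ with respect to $\omega$, where $V_j^\dagger D_j=0$. Purify the protocol, and call its final state $\Psi$. By the product rule, the derivative of the output is the partial trace of $|\Psi'\rangle\langle\Psi|+{\rm h.c.}$ Here $\Psi'=\sum_j\Psi_j$, and $\Psi_j$ has $V_j$ replaced by $D_j$.

For $j<k$, the isometries after use $k$ cancel in $\langle\Psi_j|\Psi_k\rangle$, leaving the factor $V_k^\dagger D_k=0$. The Cauchy–Schwarz inequality then bounds the Fisher information of any measurement by

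$$\mathcal I\le4\|\Psi'\|^2\le4\sum_j\|D_j\|^2.\tag{S7}$$

For a single use, the condition $V_j^\dagger D_j=0$ is unnecessary. By the chain rule for classical Fisher information, it is also unnecessary when only classical information is kept between uses.

We also use the van Trees inequality with a cosine-squared prior [19]. If the Fisher information is at most $\mathcal I$ on an interval $I$, then every estimator, biased or not, satisfies

$$\sup_{\omega\in I}\delta^2\omega\ge\frac1{\mathcal I+4\pi^2/|I|^2}.\tag{S8}$$

### B. Least favorable noise

Let $\mathcal K$ be the span of the Kraus operators of all channels in $\mathcal N$. Take any $\mathcal E\in\mathcal N$ with $F(\mathcal E)<\infty$, with linearly independent Kraus operators $K_a$, and let $D$ be optimal. Put $\tilde D=D+itVH$, with components $\tilde D_a$. Then $\Delta=\Phi_{\tilde D}$ lies in $\mathcal T$, so its Choi matrix

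$$\sum_a|\tilde D_a\rangle\!\rangle\langle\!\langle K_a|+{\rm h.c.}$$

is supported on $\mathcal K$. Projecting from the left onto $\mathcal K^\perp$ and using linear independence shows that every $\tilde D_a\in\mathcal K$.

Now let $\mathcal E$ be in the relative interior. It contains every channel of $\mathcal N$ with positive weight, so its Kraus operators span $\mathcal K$. Hence $\tilde D=hV$ for some operator $h$ on the environment. For small $s$, define

$$\Gamma_s=[1+s(h+h^\dagger)]^{1/2},\qquad V_s=\Gamma_sV,\qquad D_s=-itV_sH+\Gamma_s^{-1}hV .$$

The partial trace is cyclic for environment operators. It follows that $V_s$ dilates $\mathcal E_s=\mathcal E+s\Delta\in\mathcal N$, and that

$${\rm Tr}_E[D_s\rho V_s^\dagger+V_s\rho D_s^\dagger]=\dot{\mathcal E}_s(\rho)+\Delta(\rho),\qquad V_s^\dagger D_s=V^\dagger D .$$

Let $\omega=\omega_c+s$, with $\omega_c$ inside $\Omega$, and consider the family $\mathcal E_s\circ\mathcal U_\omega$. It is realized by independent draws from $\mathcal S$ with mean $\mathcal E_s$. Equation (S7) applies to it with $V_se^{-i\omega tH}$ and $D_se^{-i\omega tH}$. Since $D_s\to D$ as $s\to0$, we have $\mathcal I\le M[F(\mathcal E)+\eta]$ on a small interval independent of $M$. Equation (S8) proves (b).

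For (c), the upper bound follows from (a) with a constant $F_0$. For the lower bound, suppose that $F$ is finite at some point of $\mathcal N$, as otherwise there is nothing to prove. At that point, $itH=\sum_aK_a^\dagger\tilde D_a$, which lies in the span of $\mathcal K^\dagger\mathcal K$. At any interior point we can therefore solve $V^\dagger hV=itH$, and we may replace $h$ by its anti-Hermitian part. Then $D=-itVH+hV$ is feasible, so $F$ is finite throughout the relative interior. By convexity, its infimum there equals $\min_{\mathcal N}F$. The worst case over noise sequences is at least the average over random ones, so (b) implies (c).

The same proof covers (d), where $D=-itVH$ is always feasible.

## V. Amplitude damping

Here $\sigma_z|1\rangle=|1\rangle$. The Kraus operators are $K_1=|0\rangle\langle0|+C|1\rangle\langle1|$ and $K_2=\sqrt\epsilon\,|0\rangle\langle1|$, with $C=\sqrt{1-\epsilon}$.

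Both protocols use Robbins–Monro feedback [20]. In run $i$, we compensate the current estimate $\omega_i$, which leaves the detuning $\nu_i=\omega-\omega_i$. From a reading $y_i$, we obtain $\omega_{i+1}$ by projecting $\omega_i+s_iy_i$ onto $\Omega$. Thus $|\nu_{i+1}|\le|\nu_i-s_iy_i|$. We write $e_i=\mathbb E\nu_i^2$ and output $\omega_{N+1}$.

### A. Pointer protocol for Markovian noise

For $0<p<1$, take

$$\psi_p=\sqrt{1-p}\,|00\rangle+\sqrt p\,|11\rangle,\qquad A_p=\frac{i|00\rangle\langle11|-i|11\rangle\langle00|}{2\sqrt{p(1-p)}}.$$

Then $\chi_p=A_p\psi_p$, and $W_p$ simply undoes the rotation that prepared $\psi_p$. The channel multiplies $|0\rangle\langle1|$ by $Ce^{i\nu t}$, so

$$\ell=C\sin\nu t,\qquad q_p=\frac{1-C\cos\nu t}{2p}+\frac{1-2C\cos\nu t+C^2}{4(1-p)}.\tag{S9}$$

Fix a small $\eta>0$ and a pointer supported on $[1-2\eta,1-\eta]$. On this support, $q_p=t/(4pT_{1,i})+O(t^2)$. Set $t=L^{-1/2}$.

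In each run, we prepare $\lceil L^{3/4}\rceil$ of the qubits separately in $|1\rangle$ and count their decays. The mean count is of order $L^{1/4}$, and it gives an estimate $\tau_i\in[T_{\min},T_{\max}]$ of $T_{1,i}$. By the Chernoff and union bounds, $\tau_i=[1+O(L^{-1/16})]T_{1,i}$ for all $i$, except with probability $O(Ne^{-cL^{1/8}})$ for some $c>0$. The exception contributes $o(1/L)$ to the error. We condition on these counts, which are independent of all other data.

The remaining $L'$ qubits are coupled to the pointer. Let $\gamma=1-O(t)$ be the minimum of $C\sin(\nu t)/(\nu t)$ over the allowed $T_1$ and $|\nu|\le|\Omega|$, and set $y_i=X_i/(\gamma L't)$. By Eqs. (S1) and (S9), the conditional mean of $y_i$ is $\gamma_i\nu_i$ with $1\le\gamma_i\le1+O(t)$. Its conditional variance is at most

$$v_i=\frac{1+o(1)}{4(1-2\eta)\,L\,t\,T_{1,i}}.$$

Choose $s_i=\tau_i/\Theta_i$, where $\Theta_i=\sum_{k\le i}\tau_k$. For $i\ge2$ we have $s_i\le T_{\max}/(T_{\max}+T_{\min})<1$. For large $L$, this gives $0\le1-s_i\gamma_i\le\Theta_{i-1}/\Theta_i$, and hence

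$$\Theta_i^2e_{i+1}\le\Theta_{i-1}^2e_i+\tau_i^2v_i .$$

The first step gives $\Theta_1^2e_2\le O(t^2)+\tau_1^2v_1$. Summing over $i$ yields

$$\delta^2\omega\le\frac{O(t^2)+\sum_i\tau_i^2v_i}{\Theta_N^2}=\frac{1+o(1)}{4(1-2\eta)\,L\,T\,\overline{T_1}}.$$

Letting $\eta\to0$ sufficiently slowly proves Eq. (7).

For the converse, put $\hat m=|1\rangle\langle1|$, and let $D$ have components $-itK_1\hat m$ and $-itK_2(\hat m-1/\epsilon)$. It differs from $-itVH$ by $hV$ with $h$ anti-Hermitian, so $\Phi_D=\dot{\mathcal E}$. Direct calculation gives $V^\dagger D=0$ and the known bound [5,6]

$$4\|D\|^2=\frac{4t^2}{e^{t/T_1}-1}\le4tT_1 .$$

By Eq. (S7), $\mathcal I\le4LT\,\overline{T_1}$ for every $t$, even when the $T_{1,i}$ are known. Equation (S8) shows that the coefficient in Eq. (7) is optimal.

### B. Weighted GHZ protocol

Here every qubit may have its own decay probability $\epsilon_{ij}\le\epsilon_*$, where $\epsilon_*$ corresponds to $T_{\min}$. Put $x_*=(1-\epsilon_*)^{L/2}=e^{-\lambda/2}$ and $\kappa=2\sqrt{x_*}/(1+x_*)$. We prepare

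$$\frac{\sqrt{x_*}\,|0\cdots0\rangle+|1\cdots1\rangle}{\sqrt{1+x_*}}$$

and measure $i|0\cdots0\rangle\langle1\cdots1|+{\rm h.c.}$ Let $y_i$ be $\kappa Lt$ times the outcome. With $x_i=\prod_j\sqrt{1-\epsilon_{ij}}\in[x_*,1]$, its conditional moments are

$$\mathbb Ey_i=\kappa^2Lt\,x_i\sin(L\nu_it),\qquad q_i:=\mathbb Ey_i^2=\kappa^2L^2t^2\,\frac{x_*+x_i^2+\prod_j\epsilon_{ij}}{1+x_*}.$$

Put $z=Lt|\Omega|$. Then $\nu_i\,\mathbb Ey_i\ge g_i\nu_i^2$, where $g_i=\kappa^2L^2t^2x_i(1-z^2/6)$. The function $2x-(x_*+x^2)/(1+x_*)$ increases on $[x_*,1]$ and equals $x_*$ at $x=x_*$. Therefore

$$2g_i-q_i\ge J_*:=\kappa^2L^2t^2\,(x_*-z^2/3-\epsilon_*^L).$$

Assume $2z^2\le1$ and $J_*>0$, and choose $1/s_i=|\Omega|^{-2}+(i-1)J_*$. Then $e_1\le s_1$ and $2s_ig_i\le1$. If $e_i\le s_i$, it follows that

$$e_{i+1}\le(1-2s_ig_i)e_i+s_i^2q_i\le s_i-J_*s_i^2\le s_{i+1}.$$

By induction, $\delta^2\omega\le1/(NJ_*)$ for every $N$ and every noise sequence. For $z\to0$ and $L\to\infty$ at fixed $\lambda$, this reads

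$$\delta^2\omega\le[1+o(1)]\,\frac{(1+e^{\lambda/2})^2}{4\,TL^2t}.$$

For Markovian noise, $t=\lambda T_{\min}/L$, and $\lambda=1.5$ gives the coefficient $1.62$. For time-inhomogeneous noise, $t=T_{\min}\sqrt{\lambda/L}$, and $\lambda=0.83$ gives Eq. (8).

### C. Lower bound for time-inhomogeneous noise

Treat a run as one use, with $T_1$ known and constant. Let $K_S$ be the Kraus operator for decay of the set $S$ of qubits, and let $\hat m$ count excitations. Give $D$ the components $-itK_S(\hat m-a-b|S|)$, where

$$\beta=\sqrt{1+\frac{L\epsilon}{1-\epsilon}},\qquad a=\frac L{1+\beta},\qquad b=\frac{1-1/\beta}\epsilon .$$

As in Sec. V A, $\Phi_D$ is the derivative of the channel. The operator $D^\dagger D$ is diagonal. With $m$ excitations the number of decays is binomial, so the corresponding eigenvalue is

$$t^2\left[(m/\beta-a)^2+\frac{mL(\beta-1)}{\beta^2(\beta+1)}\right].$$

This is convex in $m$ and equals $t^2a^2$ at both $m=0$ and $m=L$. Hence $\|D\|=ta$. Since $\beta^2-1=L(e^{t^2/T_1^2}-1)\ge Lt^2/T_1^2$, every choice of $t$ satisfies

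$$\mathcal I\le\frac{4TL^2t}{(1+\beta)^2}\le4TT_1L^{3/2}\,\frac{\sqrt{\beta^2-1}}{(1+\beta)^2}\le\frac{4}{3\sqrt3}\,TT_1L^{3/2}.$$

The last step uses the maximum at $\beta=2$. Equation (S8) gives the stated constant when $|\Omega|\gg L^{-3/4}$.

### D. Coefficients for virtual purification

Take $L\to\infty$ with $(1-\epsilon)^L=e^{-\lambda}$ and $n\ge2$ in the formulas of Ref. [9]. They give ${\rm Tr}\rho^n\to[(1+e^{-\lambda})/2]^n$ and, for small signals, $\langle Y\rangle_{\rm mit}\to L\omega t/\cosh(\lambda/2)$. That work counts $N/(2n)$ repetitions, each with variance $({\rm Tr}\rho^n)^{-2}$ at $\omega=0$. The statistical error is therefore

$$\delta^2\omega=\frac{2n\,e^\lambda}{TL^2t}\left(\frac2{1+e^{-\lambda}}\right)^{2n-2}.$$

It is smallest at $n=2$. The Markovian coefficient is the minimum of $16e^\lambda/[\lambda(1+e^{-\lambda})^2]$, which is about $20.2$ at $\lambda\approx0.58$. For time-inhomogeneous noise, the factor $\lambda$ in the denominator becomes $\sqrt\lambda$, and the minimum is about $13.0$ at $\lambda\approx0.27$.

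The slope $1/\cosh(\lambda/2)$ does not depend on $n$. An incorrect estimate $\lambda_{\rm e}$ thus also leaves the bias $\omega[\cosh(\lambda_{\rm e}/2)/\cosh(\lambda/2)-1]$ at every order of purification. Our bounds include gain errors of this kind.

## VI. Phase kicks with an unknown probability

Let $H=\sigma_z/2$ and

$$\mathcal E_r(\rho)=(1-r)\rho+r\,e^{-i\alpha H}\rho\,e^{i\alpha H},$$

with $0<\alpha<\pi$ and $r$ in a closed subinterval of $(0,1/2)$ of positive length. The coherence is multiplied by $C=1-r+re^{i\alpha}$, and $1-|C|^2=4r(1-r)\sin^2(\alpha/2)$. Since $|C|$ determines $r$, identifiability holds for $t|\Omega|<2\pi$.

A GHZ input yields a two-level state with equal populations and coherence $(Ce^{i\omega t})^L/2$. Every power of this state has the same coherence phase. Purification therefore retains the frequency shift $(\arg C)/t$.

To evaluate Eq. (1), write $V|x\rangle=|x\rangle|v_x\rangle$, with $\langle v_1|v_0\rangle=C$. By Sec. IV B, the optimal $D$ has diagonal components, so $D|x\rangle=|x\rangle|d_x\rangle$ with $d_x\perp v_x$. Then $\Phi_D$ annihilates the populations and multiplies $|0\rangle\langle1|$ by $u=\langle v_1|d_0\rangle+\langle d_1|v_0\rangle$. The smallest norm that produces a given $u$ is $\|D\|=|u|/(2\sqrt{1-|C|^2})$.

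Feasibility means $u\in itC+\mathbb R\,(e^{i\alpha}-1)$. This line lies at distance $t(1-2r)\sin(\alpha/2)$ from the origin, which gives Eq. (9). For known $r$, one must take $u=itC$, and the value is $t^2|C|^2/(1-|C|^2)$.
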